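\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cB}{\mathcal B}\newcommand{\cJ}{\mathcal J}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}\newcommand{\cR}{\mathcal R}\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}\newcommand{\cA}{\mathcal A}\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}\newcommand{\sT}{\mathsf T}
\newcommand{\sa}{\mathsf a}\newcommand{\sbb}{\mathsf b}\newcommand{\scc}{\mathsf c}\newcommand{\sm}{\mathsf m}
\begin{document}

\begin{center}
{\Large\bf Master equations for perturbations of bimetric gravity\\[1mm] on general spherically symmetric spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We reduce the linear perturbations of ghost-free bimetric gravity on a general, possibly time-dependent, spherically symmetric background to unconstrained gauge-invariant master equations. There are three axial and four polar master variables for $l\geq2$, and one axial and two polar variables for $l=1$. The reduction is local and covariant, and it holds under explicit algebraic nondegeneracy conditions, in vacuum or with a scalar field or irrotational fluid. The characteristic determinant factorizes into the light cones of the two metrics and two further cones, of helicity one and zero, which we give in closed form and which do not depend on $l$. This yields criteria for hyperbolicity and for the absence of ghosts that extend the Higuchi bound. As applications, we prove axial stability for a class of static bidiagonal solutions, and show that at most one of the two branches of horizon data for hairy black holes is ghost free.
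\end{abstract}

\tableofcontents

\section{Introduction}

Bimetric gravity \cite{HR} couples two dynamical metrics through a potential that avoids the Boulware-Deser ghost, and it propagates seven degrees of freedom. Its spherically symmetric solutions include cosmologies, stars, and black holes with massive-graviton hair \cite{Volkov,BCPhair,GV}. In general relativity (GR) such solutions are studied by means of master variables. These are gauge-invariant quantities that obey unconstrained evolution equations and determine the whole perturbation \cite{RWZ,GS}. Their construction is delicate for polar perturbations of dynamical backgrounds even in GR \cite{Briz}.

Brizuela, de Cesare and Soler Oficial \cite{BCS} derived the linearized bimetric equations on an arbitrary spherical background and counted the degrees of freedom of each multipole. They found that the axial construction of Gerlach and Sengupta is obstructed, since the two metrics are coupled and share a single diffeomorphism group, and they left the master equations of both parities open. Reductions are known on special backgrounds. When the metrics are proportional, the problem is that of a Fierz-Pauli field on an Einstein space. This has been treated on Schwarzschild-(anti)de Sitter \cite{BCP,RS}, and recently decoupled on Schwarzschild \cite{quad} and separated on Kerr \cite{DS}. The nonbidiagonal branch, on which both metrics are again Einstein, was studied in Refs.~\cite{BBP,KSYY,MHM,BCSdip}. For hairy black holes, Ref.~\cite{GV} analyzes spherical perturbations. As for characteristics \cite{DSWZ}, Ref.~\cite{dRKTW} proves that the helicity-two modes of massive gravity without the cubic mass term follow the light cone on any background, and leaves the helicity-one and helicity-zero cones open.

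Here we construct the master equations of both parities for $l\geq1$, without assuming that the background is static, bidiagonal, or Einstein. We also treat $l=0$ on generic dynamical backgrounds. The method combines known tools: the frame form of the potential \cite{HinR}, St\"uckelberg fields for diffeomorphisms and Lorentz transformations \cite{AGS,OT}, and first-order variables of the kind used in two-dimensional dilaton gravity \cite{GKV}. The new ingredient is a gauge condition that ties the connection of each metric to the St\"uckelberg field. In this gauge all the variables that normally carry constraints become auxiliary, and the remaining ones couple in a way that leaves their characteristics unchanged.

The paper proceeds as follows. Section~\ref{s2} sets up the perturbed action in frame variables, Sec.~\ref{s3} describes the background, and Sec.~\ref{s4} gives the harmonic decomposition. The reduction is carried out in Sec.~\ref{s5}, and the main result is stated in Sec.~\ref{smain}. Static backgrounds are discussed in Sec.~\ref{s6}, and Sec.~\ref{s7} concludes.\\

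\noindent\textbf{Notations and conventions:} The signature is $(-+++)$, and $i\in\{g,f\}$ labels the metrics. We write $\kappa_i=M_i^2$, $L=l(l+1)$, and $N=L(L-2)$. Products of forms are exterior products, and $\simeq$ means equality up to an exact form. For two-dimensional Lorentz vectors with null components $X^\pm$, possibly form-valued, we define
\[
X\cdot X'=X^+X'^-+X^-X'^+,\qquad \tilde X=(X^+,-X^-),\qquad [X,X']=\tilde X\cdot X'=-X\cdot\tilde X' .
\]
The bracket of two one-forms is symmetric. For a scalar-valued one-form $p$, $|p|_i^2$ is its squared norm in the metric $i$.

\section{Linear perturbations in frame variables}\label{s2}

The action is
\begin{equation}
\frac{\kappa_g}{2}\int\sqrt{-g}\,R^{(g)}+\frac{\kappa_f}{2}\int\sqrt{-f}\,R^{(f)}-m^2\kappa_g\int\sqrt{-g}\,\sum_{n=0}^4\beta_ne_n(\mathbb S),
\end{equation}
where $\mathbb S$ is the principal square root of $g^{-1}f$ and the $e_n$ are the elementary symmetric polynomials. Write each metric as $2E^+E^-+E^jE^j$ with $j=2,3$, and let $\det E=E^+\wedge E^-\wedge E^2\wedge E^3$. The connection consists of a boost part $\Omega$, a rotation part $\Gamma$, and two Lorentz vectors $P^j$. Vanishing torsion means $dE+\Omega\tilde E-P^jE^j=0$ and $dE^j+\Gamma\epsilon_{jk}E^k+P^j\cdot E=0$. The curvatures are
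\[
R_\Omega=d\Omega-\tfrac12[P^j,P^j],\qquad R_\Gamma=d\Gamma-\tfrac12\epsilon_{jk}P^j\cdot P^k,\qquad R^j=dP^j+\Omega\tilde P^j+\Gamma\epsilon_{jk}P^k .
\]
We treat the connection as independent and use the Palatini form
\begin{equation}\label{EH}
\tfrac12R\det E=\tfrac12\epsilon_{jk}E^jE^kR_\Omega+[\epsilon_{jk}E^jR^k,E]+\tfrac12R_\Gamma[E,E].
\end{equation}

Define a linear functional on polynomials in a dummy variable $\tau$ by $\langle\tau^n\rangle=m^2\kappa_g\beta_n$. The interaction is then
\begin{equation}
I=-\int\langle\det(E_g+\tau E_f)\rangle .
\end{equation}
For given metrics, $I$ is stationary under relative Lorentz transformations at the frames related by $\mathbb S$, and there it equals the metric potential \cite{HinR}. Around such frames, the two quadratic actions thus differ by a decoupled algebraic quadratic form in the deviation from this relation. They give the same linearized equations for the metrics.

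Next we introduce St\"uckelberg fields by replacing $E_f$ with $\exp(\sT)E_f$ in $I$, where $\sT$ generates a diffeomorphism and a local Lorentz transformation. The action is now invariant under separate transformations $\sT'_g$ and $\sT'_f$ of the two sectors, accompanied at linear order by $\sT\to\sT+\sT'_g-\sT'_f$. The original theory is the gauge $\sT=0$.

Let subscripts on $I$ denote variations with respect to $E_g$ and $E_f$. Invariance under common transformations reads $I_g(\sT E_g)+I_f(\sT E_f)=0$. Varying this identity in a direction $X$ of $E_f$ gives
\[
I_{ff}(\sT E_f,X)+I_f(\sT X)=-I_{gf}(\sT E_g,X).
\]
We use it with $X=\delta E_f$ and $X=\sT E_f$. With $I_{gf}=-\int\cI$, the second-order part of the interaction becomes
\begin{equation}\label{I2}
I^{(2)}=I^{(2)}\big|_{\sT=0}+\int\Big\{-\cI(\delta E_g,\sT E_f)+\cI(\sT E_g,\delta E_f)+\tfrac12\cI(\sT E_g,\sT E_f)\Big\}.
\end{equation}

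\section{Spherically symmetric background}\label{s3}

The spacetime is ${\cal M}^2\times{\cal S}^2$. Let $e_i$ be a zweibein on ${\cal M}^2$, with volume form $\epsilon_i=\frac12[e_i,e_i]$, and let $\theta^j$ be a coframe of the unit sphere. The background has $E_i=e_i$, $E^j_i=r_i\theta^j$, $\Omega_i=\omega_i$, and $P^j_i=v_i\theta^j$. With $D_iX=dX+\omega_i\wedge\tilde X$, the torsion equations are $D_ie_i=0$ and $dr_i=v_i\cdot e_i$. The frames are related by $e_f=Se_g$, where $S$ is the Lorentzian block of $\mathbb S$. Its symmetry is equivalent to $e_g\cdot e_f=0$.

With $\rho=r_g+\tau r_f$ and $\bar e=e_g+\tau e_f$, we define
\begin{equation}
\begin{gathered}
U_n=\langle\tau^n\rho^2\rangle,\qquad U=U_1,\qquad A_n=\langle\tau^n\rho\rangle,\qquad W_n=\langle\tau^n\bar e\rangle,\qquad \Sigma=\tfrac12\langle\tau[\bar e,\bar e]\rangle,\\
W=A_1e_g+A_2e_f=r_gW_1+r_fW_2,\qquad \mathbb W=A_1+A_2S,\qquad \nu=v_f-v_g,\qquad \sigma=\omega_f-\omega_g .
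\end{gathered}
\end{equation}
Note that $U=r_gA_1+r_fA_2$ and $dU=2A_1dr_g+2A_2dr_f$. On the background, Eq.~\eqref{EH} reduces to $r^2d\omega-2r[Dv,e]+(1-v^2)\epsilon$ and the interaction to $-\frac12\langle\rho^2[\bar e,\bar e]\rangle$. The vacuum equations are therefore
\begin{equation}\label{bg}
\begin{aligned}
2\kappa_gr_gD_gv_g&=\big(\kappa_g(1-v_g^2)-U_0\big)e_g-Ue_f,& 2\kappa_g\big(r_gd\omega_g-[D_gv_g,e_g]\big)&=\langle\rho[\bar e,\bar e]\rangle,\\
2\kappa_fr_fD_fv_f&=\big(\kappa_f(1-v_f^2)-U_2\big)e_f-Ue_g,& 2\kappa_f\big(r_fd\omega_f-[D_fv_f,e_f]\big)&=\langle\tau\rho[\bar e,\bar e]\rangle .
\end{aligned}
\end{equation}

We will need three identities, all immediate in null components:
\begin{align}
\tilde\sa\,[\sbb,\scc]&=(\sa\cdot\scc)\,\sbb-(\sa\cdot\sbb)\,\scc,\label{id1}\\
(\sa\cdot X)\wedge X'+(\sa\cdot X')\wedge X&=-\tilde\sa\,[X,X'],\label{id2}\\
(\sa\cdot X)\wedge X'&=[\sa,X']\wedge\tilde X\qquad\text{if }X\cdot X'=0.\label{id3}
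\end{align}
Here $X,X'$ are vector-valued one-forms and $\sa,\sbb,\scc$ are vectors. In Eq.~\eqref{id1} one of the three may be a one-form. Equation~\eqref{id2} implies $(\sa\cdot X)\wedge[\sbb,X]=\frac12(\sa\cdot\sbb)[X,X]$, and Eq.~\eqref{id3} applies to all linear combinations of $e_g$ and $e_f$.

Apply $D_f$ to the first $f$-equation in \eqref{bg} and use Eq.~\eqref{id2} and the second $f$-equation. This gives $U\sigma\wedge\tilde e_g=2(\nu\cdot e_g)\wedge W$. By Eq.~\eqref{id3}, the Bianchi constraint is then
\begin{equation}\label{bianchi}
U\sigma=2[\nu,W].
\end{equation}

From now on we work in a region where the background is smooth and
\begin{equation}\label{nondeg}
r_i>0,\qquad U\neq0,\qquad\det\mathbb W\neq0 .
\end{equation}
No symmetry beyond the spherical one is assumed. These conditions exclude the nonbidiagonal Einstein solutions of Ref.~\cite{BCS}, on which $U$ and $\det\mathbb W$ both vanish.

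\section{Harmonic decomposition}\label{s4}

Let $Y$ be a real spherical harmonic of unit norm, $Y_j$ its gradient, and $Y_{jk}$ its trace-free Hessian. They satisfy
\[
\nabla_kY_j=Y_{jk}-\tfrac L2Y\delta_{jk},\qquad \nabla_kY_{jk}=-\tfrac{L-2}{2}Y_j,\qquad \int Y_jY_j=L,\qquad\int Y_{jk}Y_{jk}=\tfrac N2 .
\]
The axial harmonics are $Y^*_j=\epsilon_{jk}Y_k$ and $Y^*_{jk}=\epsilon_{jm}Y_{mk}$. All Lagrangians below are integrated over the sphere, so they are two-forms on ${\cal M}^2$.

Omitting the label $i$, the general polar perturbation is
\begin{equation}\label{polar}
\begin{gathered}
\delta E=uY+b\,Y_j\theta^j,\qquad \delta E^j=c\,Y_j+(\varrho Y\delta_{jk}+rG\,Y_{jk})\theta^k,\qquad \delta\Omega=wY+\Pi Y_j\theta^j,\\
\delta P^j=q\,Y_j+\big(\pi Y\delta_{jk}+(s+Gv)Y_{jk}\big)\theta^k,\qquad \delta\Gamma=\gamma Y^*_j\theta^j .
\end{gathered}
\end{equation}
The fields $u,q,c,w$ are one-forms on ${\cal M}^2$, and $u,q,b,\pi,s$ carry a Lorentz index. The metric amplitudes of Ref.~\cite{BCS} are $H_{AB}=2u_{(A}\cdot e_{B)}$, $H_A=rc_A+b\cdot e_A$, $K=2\varrho/r$, and the trace-free amplitude $2G$.

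A polar generator $\sT$ consists of a vector field $\zeta Y+\xi\nabla Y$ with $\zeta$ tangent to ${\cal M}^2$, a boost $\lambda Y$, and a Lorentz generator $\mu Y_j$ mixing $E$ with $E^j$. Put $z_i=\iota_\zeta e_i$ and $\lambda_i=\lambda-\iota_\zeta\omega_i$. Acting on the background $i$, the generator produces
\begin{equation}\label{gauge}
\begin{gathered}
u^\sT=Dz+\lambda_i\tilde e,\qquad b^\sT=z+r\mu,\qquad c^\sT=r\,d\xi-\mu\cdot e,\qquad \varrho^\sT=v\cdot z-\tfrac L2r\xi,\qquad G^\sT=\xi,\\
\Pi^\sT=-\lambda_i-[v,\mu],\qquad \pi^\sT=\iota_\zeta Dv+\lambda_i\tilde v-\tfrac L2(\mu+\xi v).
\end{gathered}
\end{equation}

Expanding $\det E=\frac14[E,E]\epsilon_{jk}E^jE^k$ gives the bilinear form in Eq.~\eqref{I2}. Its first argument belongs to $g$ and its second to $f$:
\begin{equation}\label{bil}
\cI=U[u_g,u_f]+2\varrho_g[W,u_f]+2\varrho_f[W,u_g]+\big(2\varrho_g\varrho_f-\tfrac N2r_gr_fG_gG_f\big)\Sigma+L\big(c_g\wedge[W,b_f]+c_f\wedge[W,b_g]\big).
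\end{equation}

The axial frame perturbation has amplitudes $b,c,G$ multiplying the starred harmonics, and a further term $\vartheta Y\epsilon_{jk}\theta^k$ in $\delta E^j$. An axial generator consists of $\xi$, $\mu$, and a rotation that shifts $\vartheta$ freely. The formulas for $b^\sT,c^\sT,G^\sT$ are unchanged. Equation~\eqref{bil} holds with $u=0$ and $\varrho$ replaced by $\vartheta$.

\section{Dynamics on a general spherically symmetric background}\label{s5}

\subsection{Gauge and physical degrees of freedom}

We only use gauge conditions that determine the corresponding gauge parameters algebraically. Such conditions may be imposed in the action \cite{MST}, because the Noether identities then express the omitted equations in terms of the retained ones. The remaining fields are local gauge-invariant combinations of the original perturbations.

In the axial sector we set $b_i=\vartheta_i=0$, and also $G_i=0$ if $l\geq2$. In the polar sector with $l\geq1$ we impose
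\begin{equation}\label{gf}
b_i=\varrho_i=\Pi_i=0,\qquad \cG_g:=2\kappa_gr_g\pi_g+Uz_f=0,\qquad \cG_f:=2\kappa_fr_f\pi_f-Uz_g=0,
\end{equation}
where $z_g,z_f$ are built from the St\"uckelberg field $\zeta$.

To see when this gauge can be reached, let $z'_i$ denote the frame components of the vector in $\sT'_i$. By Eq.~\eqref{gauge}, the first three conditions determine all parameters except $z'_i$. They are preserved when $\mu'=-z'/r$, $\xi'=2v\cdot z'/(Lr)$, and $\lambda'_i=[v,z']/r$. Equation~\eqref{id1} then gives $2r\,\delta\pi=2r\,\iota_{\zeta'}Dv+(L-2v^2)z'$. Using Eq.~\eqref{bg} and $\delta\zeta=\zeta'_g-\zeta'_f$, we obtain
\begin{equation}
\delta\cG_g=Z_gz'_g-Uz'_f,\qquad \delta\cG_f=Z_fz'_f-Uz'_g,
\end{equation}
with
\begin{equation}\label{Z}
Z_g=\kappa_g(L+1-3v_g^2)-U_0,\qquad Z_f=\kappa_f(L+1-3v_f^2)-U_2,\qquad \cD:=Z_gZ_f-U^2 .
\end{equation}
The gauge \eqref{gf} can thus be reached, in a unique way, wherever $\cD\neq0$. Since $\cD$ is quadratic in $L$ with leading coefficient $\kappa_g\kappa_f$, it vanishes at a given point for at most two values of $l$. On a compact set it is positive for all large $l$.

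We trade $s_i$, $\mu$, and $\zeta$ for the one-forms
\begin{equation}
\cP_i=[s_i,e_i],\qquad \cJ=[W,\mu],\qquad \cB=z_f\cdot e_g=z_g\cdot e_f .
\end{equation}
These changes of variables are invertible by Eq.~\eqref{nondeg}. We also define the quadratic forms
\begin{equation}\label{hV}
h_i(p)=|p|^2_i\,\epsilon_i,\qquad h_V(\cJ)=\mu\cdot(r_fe_g+r_ge_f)\wedge\cJ=J\cdot\big(r_f+r_g(\mathrm{tr}S-S)\big)\mathbb W^{-1}J\;\epsilon_g,
\end{equation}
where $\cJ=J\cdot e_g$, so that $J=-\mathbb W\tilde\mu$.

\subsection{Axial sector}

In our gauge the axial perturbation is
\[
\delta E^j=ra\,Y^*_j,\quad \delta\Omega=\Pi Y^*_j\theta^j,\quad \delta P^j=qY_j^*+(\pi Y\epsilon_{jk}+sY^*_{jk})\theta^k,\quad \delta\Gamma=wY+\gamma Y_j\theta^j,
\]
with $a$ a one-form. The second-order part of Eq.~\eqref{EH} is
\[
Lr^2a\wedge(d\Pi+[v,q])-\tfrac L2r^2[q,q]+\big(\tfrac N4s^2-\pi^2\big)\epsilon+\big[Lra\big(\pi+\tfrac{L-2}2s+\gamma v+\Pi\tilde v\big)+2rw\pi+Lr(\Pi\tilde q-\gamma q),\,e\big].
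\]
The auxiliary fields are $\pi=\gamma=0$, $rq=rav-\Pi\tilde e$, and $s\cdot e=-ra$. Eliminating them leaves the first-order form of the usual axial Lagrangian of GR.

In Eq.~\eqref{I2} the term with $\sT=0$ vanishes. The St\"uckelberg rotation enters only through a decoupled square, which we drop. The other terms follow directly from Eq.~\eqref{bil}. With $\psi_i=\kappa_ir_i^2\Pi_i$, the total is
\begin{equation}\label{Lax}
\begin{split}
\frac{\cL_{\rm ax}}{L}={}&\sum_i\Big\{a_i\wedge d\psi_i-\frac{L-2}{4}\kappa_ir_i^2h_i(a_i)-\frac{\psi_i^2}{\kappa_ir_i^4}\,\epsilon_i\Big\}\\
&+r_gr_f\,(d\xi+a_f-a_g)\wedge\cJ-\frac12h_V(\cJ)-\frac{L-2}{4}r_gr_f\,\xi^2\,\Sigma .
\end{split}
\end{equation}
For $l\geq2$ the master variables are $\psi_g,\psi_f,\xi$, and the undifferentiated fields $a_g,a_f,\cJ$ act as their momenta.

For $l=1$ the $a_i$ are multipliers, which impose $d\psi_g=-d\psi_f=r_gr_f\cJ$. Hence $\psi_g+\psi_f=j$ is a constant, proportional to the total angular momentum. The dynamics is the single equation that follows from
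\begin{equation}\label{Ldip}
-\frac{h_V(d\psi_g)}{2r_g^2r_f^2}-\frac{\psi_g^2}{\kappa_gr_g^4}\,\epsilon_g-\frac{(j-\psi_g)^2}{\kappa_fr_f^4}\,\epsilon_f .
\end{equation}
The $\cJ$ equation gives $a_f-a_g+d\xi$, and the equations $da_i=2\psi_i\epsilon_i/(\kappa_ir_i^4)$ determine the $a_i$ locally up to gauge.

\subsection{Polar sector}

\subsubsection{Einstein-Hilbert terms}

Let $\hat s=s+Gv$. For $b=\varrho=\Pi=0$, the three terms of Eq.~\eqref{EH} contribute
\begin{align*}
T_1&=Lr\,c\wedge([v,q]-w)-\tfrac L2r^2[q,q]-\tfrac N4r^2G^2d\omega,\\
T_2&=-2r\big[D\pi+w\tilde v+\tfrac L2q,\,u\big]+\big[\tfrac N2rG(D\hat s-q)+Lc\big(\pi+\tfrac{L-2}2\hat s-\gamma v\big)+Lr\gamma q-2rw\tilde\pi,\,e\big],\\
T_3&=\tfrac12(1-v^2)[u,u]+(L\gamma-2v\cdot\pi)[e,u]+\big(\tfrac N4\hat s^2-\pi^2\big)\epsilon .
\end{align*}
The fields $q,\gamma,w$ do not enter the interaction. The first two are auxiliary, with $\gamma=\frac12(L-2)G$ and $rq=cv-u$. Their elimination replaces the terms that contain them by $\frac L2[u-cv,u-cv]+\frac N2G[e,u-cv]$. The field $w$ is fixed by the equation of $c$, and it imposes
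\begin{equation}\label{ceq}
Lc=2(v\cdot u+\pi\cdot e).
\end{equation}

The terms in $c$ that do not involve $G$ or $s$ are therefore
\[
Lc\wedge\big([\pi,e]-[v,u]\big)=2(v\cdot u)\wedge[\pi,e]-2(\pi\cdot e)\wedge[v,u]-v^2[u,u]+2\pi^2\epsilon .
\]
Write $rD\pi=D(r\pi)-\pi\,dr$. By Eq.~\eqref{id1}, $2[\pi\,dr-(v\cdot\pi)e,u]$ cancels the first term on the right. After integrating the $G$ terms by parts, we find
\begin{equation}\label{LEH}
\begin{split}
T_1+T_2+T_3\simeq{}&\tfrac12(L+1-3v^2)[u,u]-2[D(r\pi),u]-2(\pi\cdot e)\wedge[v,u]+\pi^2\epsilon\\
&+\tfrac N2\Big\{G[e,u]+c\wedge\cP+r\,\cP\wedge dG-\tfrac12|\cP|^2\epsilon+\tfrac12rG^2\big([Dv,e]-r\,d\omega\big)\Big\}.
\end{split}
\end{equation}
This is multiplied by $\kappa_i$ in the action.

\subsubsection{Interaction terms}

The part of Eq.~\eqref{I2} with $\sT=0$ is
\[
-\tfrac12U_0[u_g,u_g]-U[u_g,u_f]-\tfrac12U_2[u_f,u_f]+\tfrac N8\big\langle(r_gG_g+\tau r_fG_f)^2[\bar e,\bar e]\big\rangle .
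\]
By Eq.~\eqref{bg}, its last term and the $G^2$ terms of Eq.~\eqref{LEH} add up to $-\frac N4r_gr_f(G_f-G_g)^2\Sigma$.

For the terms linear in $\sT$, we replace the boost $\lambda$ by
\begin{equation}\label{phi}
\phi=U\lambda_f+2A_2[\nu,z_f]=U\lambda_g-2A_1[\nu,z_g].
\end{equation}
The two expressions agree by Eq.~\eqref{bianchi}. The key identities are
\begin{equation}\label{key}
\begin{aligned}
Uu_f^\sT+2\zeta(r_f)W&=D_g(Uz_f)+\cR_g,&\cR_g&=2A_1\nu\,\cB+2\tilde v_g[W,z_f]+\phi\,\tilde e_f,\\
Uu_g^\sT+2\zeta(r_g)W&=D_f(Uz_g)+\cR_f,&\cR_f&=-2A_2\nu\,\cB+2\tilde v_f[W,z_g]+\phi\,\tilde e_g .
\end{aligned}
\end{equation}
To prove the first, note that Eqs.~\eqref{gauge} and \eqref{bianchi} give
\[
\tfrac12(\cR_g-U\lambda_f\tilde e_f)=-(A_1v_g\cdot e_g+A_2v_f\cdot e_f)z_f+\tilde z_f[\nu,W]+(v_f\cdot z_f)W .
\]
Applying Eq.~\eqref{id1} to $\tilde z_f[\nu,W]$ and to $\tilde v_g[W,z_f]$ turns the right side into
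\[
A_1\nu\,\cB+\tilde v_g[W,z_f]+A_2\big\{(z_f\cdot e_f)\nu-(\nu\cdot e_f)z_f\big\}.
\]
The braces equal $\tilde e_f[\nu,z_f]$, which proves the claim. The second identity follows by exchanging the metrics.

Equation~\eqref{bil} now gives
\begin{equation}\label{mixed}
-\cI(\delta E_g,\sT E_f)=-\big[u_g,\,D_g(Uz_f)+\cR_g-Lr_f\xi W\big]-Lc_g\wedge\big([W,z_f]+r_f\cJ\big)+\tfrac N2r_gr_fG_g\xi\,\Sigma .
\end{equation}
The term $\cI(\sT E_g,\delta E_f)$ is obtained by exchanging the metrics and reversing the sign of $\sT$.

Two cancellations occur. The derivative terms that multiply $u_g$ in Eqs.~\eqref{LEH} and \eqref{mixed} add up to $-[u_g,D_g\cG_g]$, which vanishes in our gauge. Moreover, Eq.~\eqref{ceq} reads $Lc_g=2v_g\cdot u_g-U\cB/(\kappa_gr_g)$, so for any one-form $p$
\[
-Lc_g\wedge p=2[u_g,\tilde v_g\,p]+\frac{U}{\kappa_gr_g}\,\cB\wedge p .
\]
This cancels the term $2\tilde v_g[W,z_f]$ of $\cR_g$. The same happens in the $f$-sector. As a result, $\zeta$ couples to the $u_i$ only through $\cB$.

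\subsubsection{St\"uckelberg terms}

It remains to evaluate $\frac12\cI(\sT E_g,\sT E_f)$. Define the background one-forms
\begin{equation}
\eta=\nu\cdot(A_1e_g-A_2e_f),\qquad \sm=[\nu,W_2]-A_2\sigma,\qquad \chi=[v_f,W]+r_f\,\sm .
\end{equation}
For any linear combination $X$ of $e_g$ and $e_f$, Eq.~\eqref{id3} implies
\begin{equation}\label{id4}
(\sa\cdot e_g)\wedge[X,z_f]=(\sa\cdot e_f)\wedge[X,z_g]=[\sa,X]\wedge\cB .
\end{equation}
We also have $D_gW=dr_g\wedge W_1+dr_f\wedge W_2-A_2\sigma\wedge\tilde e_f$ and $\zeta(r_g)\Sigma=-dr_g\wedge([W_1,z_g]+[W_2,z_f])$, and their analogues for $f$. Hence
\begin{equation}\label{id5}
[D_gW,z_g]+\zeta(r_g)\Sigma=\sm\wedge\cB,\qquad r_g\big([D_fW,z_f]+\zeta(r_f)\Sigma\big)=\big([\nu,W]+r_f\sm\big)\wedge\cB .
\end{equation}

Consider first the terms that contain $\xi$ or $\mu$. The boost drops out of them because $[W,\tilde e_i]=0$. Integrating $\frac L2d\xi\wedge[W,r_gz_f+r_fz_g]$ by parts removes all derivatives of $\zeta$. Equations~\eqref{id4} and \eqref{id5} then give
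\begin{equation}\label{Lxi}
L\Big\{r_gr_f\,d\xi\wedge\cJ-\tfrac12h_V(\cJ)+(\cJ-\xi\chi)\wedge\cB\Big\}+\tfrac14(L^2-N)r_gr_f\,\xi^2\Sigma .
\end{equation}

By Eq.~\eqref{key}, the remaining terms are
\[
\cL_\zeta=\tfrac12\big[D_f(Uz_g)+\cR_f,\;D_fz_f+\lambda_f\tilde e_f\big]+\zeta(r_f)\big([W,D_gz_g]+\zeta(r_g)\Sigma\big).
\]
The first bracket has three pieces:
\begin{align*}
\tfrac12[D_f(Uz_g),D_fz_f]&\simeq\tfrac12U\,\cB\wedge\iota_\zeta d\omega_f,\\
\tfrac12\lambda_f[D_f(Uz_g)+\cR_f,\tilde e_f]&\simeq\big(\tfrac12d(U\lambda_f)+\lambda_f\eta\big)\wedge\cB-\tfrac12\lambda_f\phi\,[e_g,e_f],\\
\tfrac12[\cR_f,D_fz_f]&\simeq\big(\tfrac12d\phi+A_2[\nu,D_fz_f]\big)\wedge\cB+\tfrac12\phi\,\sigma\wedge[e_g,z_f]\\
&\qquad+\cB\wedge[W,\iota_\zeta D_fv_f]+\zeta(r_f)\,d[W,z_g].
\end{align*}
In the second piece we used Eq.~\eqref{id4} and $v_f\cdot W-A_2\nu\cdot e_f=\frac12dU+\eta$. In the third we used $e_g\cdot D_fz_f=-d\cB+\sigma\wedge[e_g,z_f]$ and $v_f\cdot D_fz_f=d\zeta(r_f)-D_fv_f\cdot z_f$. We then applied Eq.~\eqref{id4}, which is allowed because $D_fv_f$ is a combination of $e_g$ and $e_f$.

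Now insert $U\lambda_f=\phi-2A_2[\nu,z_f]$. The terms with $D_fz_f$ cancel, and those multiplying $\zeta(r_f)$ add up to $\sm\wedge\cB$ by Eq.~\eqref{id5}. Finally, Eqs.~\eqref{id2} and \eqref{id4} with $\sa=\tilde\nu$ give
\[
[\nu,W]\wedge[e_g,z_f]+A_2[\nu,z_f][e_g,e_f]=\eta\wedge\cB .
\]
We conclude that
\begin{gather}
\cL_\zeta\simeq d\phi\wedge\cB+\frac{2\phi}U\,\eta\wedge\cB-\frac{\phi^2}{2U}[e_g,e_f]+\cB\wedge\Xi_0,\label{Lzeta}\\
\Xi_0=\tfrac12U\iota_\zeta d\omega_f+[W,\iota_\zeta D_fv_f]+A_2[D_f\nu,z_f]+[\nu,z_f]\Big(dA_2+\frac{2A_2}U\eta\Big)-(v_f\cdot z_f)\,\sm .\nonumber
\end{gather}

\subsubsection{The reduced Lagrangian}

We collect Eqs.~\eqref{LEH}, \eqref{mixed}, \eqref{Lxi}, and \eqref{Lzeta}, with $\pi_i$ given by Eq.~\eqref{gf}. The terms quadratic in $\zeta$ sum to $-\frac12h_S(\cB)$, where
\begin{equation}\label{hS}
h_S(\cB)=-2\,\cB\wedge\Big\{\Xi_0+\frac U{\kappa_gr_g}\Big[W-\frac{Ue_g}{4r_g},z_f\Big]+\frac U{\kappa_fr_f}\Big[W-\frac{Ue_f}{4r_f},z_g\Big]\Big\}.
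\end{equation}
Since $D_f\nu=D_fv_f-D_gv_g-\sigma\tilde v_g$, Eqs.~\eqref{bg} and \eqref{bianchi} make $h_S$ an algebraic function of $r_i$, $v_i$, and $e_i$.

Define $\cC_g=2r_f\cJ-(L-2)\kappa_g\cP_g$ and $\cC_f=-2r_g\cJ-(L-2)\kappa_f\cP_f$, and
\begin{equation}\label{Q}
\begin{aligned}
\cQ_g&=\tfrac N2\kappa_gG_ge_g-\phi\,\tilde e_f+Lr_f\xi W+\Big(\frac U{r_g}v_g-2A_1\nu\Big)\cB+\tilde v_g\,\cC_g,\\
\cQ_f&=\tfrac N2\kappa_fG_fe_f+\phi\,\tilde e_g-Lr_g\xi W-\Big(\frac U{r_f}v_f+2A_2\nu\Big)\cB+\tilde v_f\,\cC_f .
\end{aligned}
\end{equation}
The full Lagrangian is
\begin{equation}\label{Lu}
\cL_0+\tfrac12Z_g[u_g,u_g]-U[u_g,u_f]+\tfrac12Z_f[u_f,u_f]+[u_g,\cQ_g]+[u_f,\cQ_f],
\end{equation}
with
\begin{equation}\label{L0}
\begin{split}
\cL_0={}&\sum_i\tfrac N2\kappa_i\Big\{r_i\cP_i\wedge dG_i-\tfrac12h_i(\cP_i)\Big\}+L\Big\{r_gr_f\,d\xi\wedge\cJ-\tfrac12h_V(\cJ)\Big\}+d\phi\wedge\cB-\tfrac12h_S(\cB)\\
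&+\Big(L\cJ-\frac{U\cC_g}{2\kappa_gr_g}+\frac{U\cC_f}{2\kappa_fr_f}+\frac{2\phi}U\eta-L\xi\chi\Big)\wedge\cB\\
&-\frac{\phi^2}{2U}[e_g,e_f]+\tfrac14r_gr_f\Big\{L^2\xi^2-N(\xi+G_f-G_g)^2\Big\}\Sigma .
\end{split}
\end{equation}
For $\cD\neq0$ the $u_i$ are auxiliary:
\begin{equation}\label{usol}
u_g=-\frac{Z_f\cQ_g+U\cQ_f}{\cD},\qquad u_f=-\frac{U\cQ_g+Z_g\cQ_f}{\cD}.
\end{equation}
Eliminating them gives
\begin{equation}\label{Lpol}
\cL_{\rm pol}=\cL_0-\frac{Z_f[\cQ_g,\cQ_g]+2U[\cQ_g,\cQ_f]+Z_g[\cQ_f,\cQ_f]}{2\cD}.
\end{equation}
The master variables are $G_g,G_f,\xi,\phi$, with momenta proportional to $\cP_g,\cP_f,\cJ,\cB$. For $l=1$ the fields $G_i$ and $\cP_i$ are absent. The metric perturbations are recovered without integration from Eqs.~\eqref{polar}, \eqref{ceq}, and \eqref{usol}. To that of $f$ one adds its Lie derivative along $\zeta Y+\xi\nabla Y$.

For $l=0$ only $u_i,w_i,\varrho_i,\pi_i,\zeta,\phi$ exist. Suppose that $[v_g,v_f]\neq0$. A transformation preserving $\varrho_i$ has $z_i'\propto\tilde v_i$. It gives $v_g\cdot\delta\cG_g=-Uv_g\cdot z_f'$ and $v_f\cdot\delta\cG_f=-Uv_f\cdot z'_g$, which vanish only if $z'_i=0$. In that case $\delta\cG_i=2\kappa_ir_i\lambda_i'\tilde v_i$. So the conditions $\varrho_i=\cG_i=0$ again fix the gauge algebraically.

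The $w_i$ now impose Eq.~\eqref{ceq} with $L=0$. On this constraint, Eq.~\eqref{Lu} holds with $L=0$ and $\cC_i=0$. The constraint is solved by $u_i=\tilde v_i\alpha_i+n_i\cB$, with free one-forms $\alpha_i$ and background vectors $n_i$. The term quadratic in the $\alpha_i$ is $U[v_g,v_f]\,\alpha_g\wedge\alpha_f$, so they are auxiliary. Their elimination adds only terms in $\phi\cB$ and $\phi^2$, and leaves $\phi$ as the single master variable.

\subsection{Master equations and their characteristics}\label{smain}

In Eq.~\eqref{Q} every momentum is multiplied by a background vector that is not form-valued. The brackets in Eq.~\eqref{Lpol} therefore couple the momenta only through their exterior products. After rescaling the momenta, Eqs.~\eqref{Lax} (for $l\geq2$) and \eqref{Lpol}, as well as the monopole Lagrangian, take the common form
\begin{equation}\label{NF}
\cL=p_\alpha\wedge\big(d\psi^\alpha+\cA^\alpha{}_\beta\psi^\beta\big)+\tfrac12\Theta^{\alpha\beta}p_\alpha\wedge p_\beta-\tfrac12\sum_\alpha h_\alpha(p_\alpha)-\tfrac12\cV_{\alpha\beta}\psi^\alpha\psi^\beta .
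\end{equation}
Here $\cA$ is a matrix of one-forms, $\Theta$ an antisymmetric matrix of functions, and $\cV$ a symmetric matrix of two-forms. All three are read off from those equations. Up to positive factors, the $h_\alpha$ are as follows.
\begin{center}
\begin{tabular}{lll}
sector & master variables & quadratic forms\\\hline
axial, $l\geq2$ & $\psi_g,\ \psi_f,\ \xi$ & $h_g,\ h_f,\ h_V$\\
polar, $l\geq2$ & $G_g,\ G_f,\ \xi,\ \phi$ & $h_g,\ h_f,\ h_V,\ h_S$\\
polar, $l=1$ & $\xi,\ \phi$ & $h_V,\ h_S$\\
$l=0$ & $\phi$ & $h_S$
\end{tabular}
\end{center}
The axial dipole is described by Eq.~\eqref{Ldip}, whose principal part is $h_V$. These numbers agree with the counting of Ref.~\cite{BCS}.

In a positively oriented chart $(t,x)$, write $h_\alpha(p)=h_\alpha^{AB}p_Ap_B\,dt\wedge dx$, identify $\cV$ with its $tx$ component, and let $\varepsilon^{tx}=1$. The field equations are
\begin{align}
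\varepsilon^{AB}\big(\partial_B\psi^\alpha+\cA^\alpha{}_{\beta B}\psi^\beta+\Theta^{\alpha\beta}p_{\beta B}\big)&=h_\alpha^{AB}p_{\alpha B}\qquad(\text{no sum on }\alpha),\label{E1}\\
\varepsilon^{AB}\big(\partial_Ap_{\alpha B}+p_{\beta A}\cA^\beta{}_{\alpha B}\big)&=\cV_{\alpha\beta}\psi^\beta .\label{E2}
\end{align}

We can now state the main result. {\it Assume Eq.~\eqref{nondeg}. In the polar sector assume also $\cD\neq0$ if $l\geq1$, and $[v_g,v_f]\neq0$ if $l=0$. Then the linear perturbations in each sector of the table, modulo gauge, correspond one to one to the solutions of Eqs.~\eqref{E1} and \eqref{E2}. For any time function with all $h^{tt}_\alpha\neq0$, the following hold.
\begin{enumerate}
\item[(i)] The equations form a Hamiltonian system without constraints, with canonical pairs $(\psi^\alpha,-p_{\alpha x})$.
\item[(ii)] Where the matrix $\mathbb H^{\alpha A,\beta B}=\delta^{\alpha\beta}h_\alpha^{AB}-\Theta^{\alpha\beta}\varepsilon^{AB}$ is invertible, they are equivalent to the covariant second-order master equations
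\begin{equation}\label{master}
(\partial_A-\cA_A^{T})\big\{\mathbb K^{AB}(\partial_B+\cA_B)\psi\big\}+\cV\psi=0,\qquad \mathbb K^{AB}_{\alpha\beta}=\varepsilon^{CA}\varepsilon^{DB}(\mathbb H^{-1})_{\alpha C,\beta D},
\end{equation}
whose characteristic determinant is
\begin{equation}\label{char}
\det\big(\mathbb K^{AB}k_Ak_B\big)=\frac{1}{\det\mathbb H}\prod_\alpha h_\alpha^{AB}k_Ak_B .
\end{equation}
\item[(iii)] If all the $h_\alpha$ are Lorentzian, the Cauchy problem is locally well posed. If one of them is definite at a point where $\mathbb H$ is invertible, it is ill posed.
\item[(iv)] If $h_\alpha^{tt}<0<h_\alpha^{xx}$ for all $\alpha$, the principal part of the energy is positive and $\mathbb H$ is invertible. If one of these inequalities is strictly reversed at some point, the energy is unbounded below.
\end{enumerate}}

The correspondence has been shown above, since every step was an algebraic gauge fixing or an elimination of auxiliary fields.

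For (i), the $t$ component of Eq.~\eqref{E1} contains no time derivative and determines $p_{\alpha t}$ algebraically. The other equations give $\partial_t\psi^\alpha$ and $\partial_tp_{\alpha x}$.

For (ii), Eq.~\eqref{E1} reads $\mathbb Hp=\varepsilon(\partial+\cA)\psi$, and we substitute its solution in Eq.~\eqref{E2}. To compute the determinant, choose a chart with $k=dt$. Then $\mathbb K^{tt}$ is the $xx$ block of $\mathbb H^{-1}$. Jacobi's identity for complementary minors gives $\det\mathbb K^{tt}=\det\mathbb H^{tt}/\det\mathbb H$. The block $\mathbb H^{tt}$ is diagonal because $\varepsilon^{tt}=0$, and Eq.~\eqref{char} follows.

For (iii), take the divergence of Eq.~\eqref{E1}. Remove $\partial\psi$ with Eq.~\eqref{E1} and the curls of the $p_\beta$ with Eq.~\eqref{E2}. Each momentum then satisfies
\[
\varepsilon^{AB}\partial_Ap_{\alpha B}=\dots,\qquad \partial_A\big(h_\alpha^{AB}p_{\alpha B}\big)=\dots,
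\]
where the dots are linear in the undifferentiated $\psi$ and $p$. We complete the system with the $x$ component of Eq.~\eqref{E1}, which gives $\partial_t\psi$. The principal part splits into $2\times2$ blocks with characteristics $h_\alpha^{AB}k_Ak_B=0$. If $h_\alpha$ is Lorentzian, its block has distinct real roots. The system is then smoothly diagonalizable, even where different cones cross, and it is solved by the method of characteristics. The residual of the $t$ component of Eq.~\eqref{E1} obeys a linear homogeneous ordinary differential equation in $t$, so it remains zero.

If some $h_\alpha$ is definite, Eq.~\eqref{char} has nonreal roots. Ill-posedness then follows from the Lax-Mizohata theorem \cite{LM}: a smooth linear system in Cauchy-Kovalevskaya form can be $C^\infty$ well posed only if all its characteristic roots are real.

For (iv), eliminating $\partial_x\psi$ with Eq.~\eqref{E1} puts the canonical energy density in the form
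\begin{equation}\label{energy}
{\cal E}=\tfrac12\sum_\alpha\big(-h_\alpha^{tt}p_{\alpha t}^2+h_\alpha^{xx}p_{\alpha x}^2\big)+p_{\alpha x}\cA^\alpha{}_{\beta t}\psi^\beta+\tfrac12\cV_{\alpha\beta}\psi^\alpha\psi^\beta .
\end{equation}
Consider compactly supported data with wave number $k\to\infty$, $p=O(1)$, and $\psi=O(1/k)$. By choosing $\psi$ and $p_x$, any one component $p_{\alpha A}$ can be made of order one while all the others are $O(1/k)$. Only the first sum survives, so a reversed inequality gives negative energy, which can be scaled at will. Finally, if $\mathbb H^{tt}$ is negative definite and $\mathbb H^{xx}$ is positive definite, the Schur complement $\mathbb H^{xx}-\mathbb H^{xt}(\mathbb H^{tt})^{-1}\mathbb H^{tx}$ is positive definite. Hence $\mathbb H$ is invertible. This completes the proof.

The forms $h_g$ and $h_f$ define the two light cones. The form $h_V$ is common to both parities and defines the helicity-one cone. By Eq.~\eqref{hV}, it is Lorentzian exactly when $\det\mathbb W>0$. The form $h_S$ defines the helicity-zero cone. None of them depends on $l$.

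\subsection{Coupling to matter}

Consider a scalar field coupled to $g$, in the first-order form
\[
\big\{\varpi^I\partial_I\Phi+\cH(\varpi^2,\Phi)\big\}\det E_g,\qquad \cH':=\partial\cH/\partial(\varpi^2)\neq0 .
\]
This covers canonical fields, k-essence, and irrotational barotropic fluids. We omit the label $g$ on $r,e,u,c,G$. The background obeys $d\Phi=-2\cH'\varpi\cdot e$. With $\cL_\Phi=d\Phi\wedge[\varpi,e]+\cH\epsilon$, the right sides of the two $g$-equations in \eqref{bg} gain $r^2(\varpi\,d\Phi+\cH e)$ and $-2r\cL_\Phi$, respectively. Equation~\eqref{bianchi} is unchanged, as it was derived from the $f$-equations. The axial Lagrangian is also unchanged, since the matter action does not contain $a_g$ in our gauge.

In the polar sector let $\delta\Phi=\varphi Y$, $\delta\varpi=yY$, and $\delta\varpi^j=y_\perp Y_j$. Using Eq.~\eqref{id1}, the new quadratic terms are
\begin{equation}
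\begin{split}
&r^2\Big\{d\varphi\wedge[y,e]+\big[\varpi\,d\varphi-2\cH'\tilde\varpi\,[y,e]+\varphi\,\partial_\Phi\cH\,e+\tfrac12\cH u,\;u\big]+\cH^{(2)}\epsilon\Big\}\\
&+Lr\Big\{\varphi[\varpi,e]\wedge c+(\varphi y_\perp+r\cH'y_\perp^2)\epsilon\Big\}-\tfrac N4r^2G^2\cL_\Phi ,
\end{split}
\end{equation}
where $\cH^{(2)}$ is the second-order Taylor term of $\cH$ in $(y,\varphi)$. The field $y_\perp$ is auxiliary. The last term cancels the matter contribution to the $G^2$ term of Eq.~\eqref{LEH}.

The term $[\varpi\,d\varphi,u]$ is removed by replacing $\cG_g$ with $\cG_g-r^2\varphi\varpi$. Both in the gauge transformation and in the action, $Z_g$ becomes $Z_g+r^2\cH$. The new momentum $[y,e]$ enters $\cQ_g$ multiplied by the background vector $\tilde\varpi$. Apart from $d\varphi\wedge[y,e]$ and the $yy$ part of $\cH^{(2)}$, all other new terms contain an undifferentiated $\varphi$.

The form \eqref{NF} and the main result therefore persist, with one more polar variable $\varphi$. Its quadratic form is the acoustic one, $-2r^2\{\cH'y^2+2\cH''(\varpi\cdot y)^2\}\epsilon$. The expressions \eqref{hV} and \eqref{hS} keep their form.

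\section{Static backgrounds}\label{s6}

\subsection{Comparison with known cases}

For a single Schwarzschild metric without interaction, let $Z=L-2+6M/r$ and $\Psi=rG$. Eliminating $u$ and $\cP$ from Eq.~\eqref{LEH}, with $\pi=0$, gives
\[
-\frac N4\Big\{|d\Psi+\Psi\,d\ln Z|^2+\frac{N\Psi^2}{Zr^2}\Big\}\epsilon .
\]
With $\Box$ the wave operator on ${\cal M}^2$, the resulting potential is
\[
Z\,\Box Z^{-1}+\frac N{Zr^2}=\frac{1}{r^2Z^2}\Big\{(L-2)^2\Big(L+\frac{6M}r\Big)+\frac{36M^2}{r^2}\Big(L-2+\frac{2M}r\Big)\Big\},
\]
which is that of Zerilli.

Next let $f=g$ be Schwarzschild-(anti)de Sitter with cosmological constant $\Lambda$. The Fierz-Pauli mass is $m_{\rm FP}^2=U(\kappa_g^{-1}+\kappa_f^{-1})/r^2$, and one finds
\[
\cD=\kappa_g\kappa_fZ\,(Z+m^2_{\rm FP}r^2),\qquad h_V=\frac{2r^2}U\,h_g,\qquad h_S=\frac32U\Big(m_{\rm FP}^2-\frac23\Lambda\Big)h_g .
\]
For $M>0$ and $m_{\rm FP}^2>0$, the reduction is thus regular for all $l\geq1$ and all $r>0$, including the horizons. Condition (iv) becomes the Higuchi bound \cite{Hig}. For $\Lambda=0$, Eq.~\eqref{Ldip} gives the known dipole potential $m_{\rm FP}^2+6/r^2-16M/r^3$ \cite{BCP}.

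\subsection{Axial stability of bidiagonal solutions}

Consider a static region in which both metrics are diagonal, so that $S=\mathrm{diag}(S_0,S_1)$ with $S_0,S_1>0$. In the static frame of $g$, Eq.~\eqref{hV} reads
\[
h_V=\mathrm{diag}\Big(-\frac{r_f+r_gS_1}{A_1+A_2S_0},\ \frac{r_f+r_gS_0}{A_1+A_2S_1}\Big).
\]
The axial Lagrangian \eqref{Lax} has $\cA=0$ and a diagonal $\cV$. The energy density \eqref{energy} is therefore a positive-definite sum of squares, for every $l\geq2$, if
\begin{equation}\label{stab}
A_1+A_2S_0>0,\qquad A_1+A_2S_1>0,\qquad \beta_1+\beta_2(S_0+S_1)+\beta_3S_0S_1>0
\end{equation}
throughout the region. The same is true of the dipole \eqref{Ldip} at $j=0$. The energy is conserved up to boundary fluxes. Hence Eq.~\eqref{stab} excludes, for all $l$, exponentially growing axial modes of finite energy with no incoming flux.

These conditions hold automatically if $\beta_1,\beta_2,\beta_3$ are nonnegative and not all zero. For such couplings every static bidiagonal solution is axially stable in this sense, whether or not it is known in closed form. Conversely, if either of the first two inequalities is strictly reversed somewhere, the axial energy is unbounded below.

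\subsection{Ghosts at the horizon}

Suppose that a static bidiagonal vacuum solution extends smoothly to a bifurcation sphere common to both metrics \cite{DJ}, and that Eq.~\eqref{nondeg} holds there. The Killing flow acts on that sphere as a boost, so $v_i=0$ and $e_f=S_He_g$ for a number $S_H>0$. Write $D_iv_i=V_ie_g$, $d\omega_i=K_i\epsilon_g$, and $W_H=A_1+A_2S_H$. Equation~\eqref{bg} gives
\begin{align*}
2\kappa_gr_gV_g&=\kappa_g-U_0-US_H,& r_gK_g&=2V_g+\kappa_g^{-1}\langle\rho(1+\tau S_H)^2\rangle,\\
2\kappa_fr_fV_f&=(\kappa_f-U_2)S_H-U,& r_fK_f&=2S_HV_f+\kappa_f^{-1}\langle\tau\rho(1+\tau S_H)^2\rangle .
\end{align*}
The exterior derivative of Eq.~\eqref{bianchi} becomes
\begin{equation}
F(S_H):=\tfrac12U(K_f-K_g)-2W_H(V_f-V_g)=0 .
\end{equation}
For given horizon radii $r_g$ and $r_f$, this is a quadratic equation for $S_H$. Its roots are the two branches of horizon data known from Ref.~\cite{Volkov}.

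Differentiating at fixed radii, we find
\[
F'=\frac{UK_f-2W_HV_f}{S_H}-2A_2(V_f-V_g)+\frac{2U}{\kappa_gr_g}\Big(\frac U{4r_g}-W_H\Big)+\frac{2U}{\kappa_fr_f}\Big(\frac U{4r_f}-\frac{W_H}{S_H}\Big).
\]
On the other hand, only the first three terms of $\Xi_0$ survive when $v_i=0$. Using $z_f=S_Hz_g$ and $\cB\wedge[z_f,e_g]=h_g(\cB)$, Eq.~\eqref{hS} reproduces the same expression:
\begin{equation}
h_S=-F'(S_H)\,h_g\qquad\text{at the bifurcation sphere.}
\end{equation}

A quadratic has opposite slopes at two distinct roots. On the branch with $F'>0$, the form $h_S$ has the sign opposite to $h_g$ just outside the horizon. It is diagonal there in the static frame, by time-reversal symmetry. For all large $l$ we have $\cD>0$ near the horizon, so by (iv) the Killing energy of polar perturbations is unbounded below. Thus {\it every horizon with $F'(S_H)>0$ carries a helicity-zero ghost, and at most one of two distinct branches can be ghost free}. This conclusion does not require solving for the exterior geometry.

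\section{Conclusion}\label{s7}

We have reduced the linearized bimetric equations on a general spherically symmetric background to unconstrained master equations, in both the axial and the polar sector. The reduced Lagrangians are Eqs.~\eqref{Lax} and \eqref{Lpol}. The shortage of gauge freedom noted in Ref.~\cite{BCS} is handled by keeping the relative diffeomorphism as a field, which then supplies the helicity-one and helicity-zero variables. The coupling between the two metrics does not mix the characteristics. Hyperbolicity and the sign of the high-frequency energy at each multipole are decided by the two light cones and the explicit forms \eqref{hV} and \eqref{hS}.

The result has some limits. It is local, and it does not cover the center of symmetry, the zeros of $\cD$ in the polar sector, or backgrounds violating Eq.~\eqref{nondeg}, such as the nonbidiagonal Einstein branch. It also omits the monopole when $[v_g,v_f]=0$, which for static black holes is treated in Ref.~\cite{GV}. Matter is restricted to a scalar field or an irrotational fluid. The well-posedness statement holds at fixed $l$, so it does not exclude angular gradient instabilities. Finally, we make no claim of polar mode stability. Equation~\eqref{master} turns that question, for hairy black holes in particular, into a system of four ordinary differential equations.

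\end{document}
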